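\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\dLM}{\mathtt{dLM}}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[A short proof of retrieval in RBMs]{A short proof of pattern retrieval in restricted Boltzmann machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Genovese states that a restricted Boltzmann machine retrieves random binary patterns at zero temperature if the tail of its hidden prior is Gaussian or heavier. We give a short proof of a stronger result. For tails heavier than Gaussian, one Chernoff bound shows that retrieval is exact, with no logarithmic loss. The same bound covers Gaussian tails up to constants, and a Gaussian comparison yields the constants in the original statement. We also show that the companion statement on the absence of retrieval is false as formulated, and we prove it for restricted ranges of the load.
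\end{abstract}

\maketitle

\section{Introduction}

A restricted Boltzmann machine (RBM) couples binary visible units to real hidden units through a matrix of weights. When the weights are given by random patterns, integrating out the hidden units produces an associative memory. A pattern is retrieved if the low-energy configurations in a large neighbourhood of it all lie close to it.

Genovese \cite{G} related this property to the tail of the hidden prior. His main theorem asserts retrieval when the tail is Gaussian or heavier. The argument in \cite{G} rests on Orlicz norms, a tail inequality for sums of heavy-tailed variables, and a division into several regimes for the number of flipped units.

Here we observe that none of these is needed. Overlaps are bounded by one, so the change of energy due to one pattern is dominated by a product of two independent sub-Gaussian variables. A plain Chernoff bound then treats any number of flips. This takes less than a page, and it proves the theorem except for the numerical constants of the Gaussian case. Those constants are out of reach of a union bound over configurations, and we obtain them by a separate short argument.

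\subsection{Setting}

There are $N$ visible and $M$ hidden units ($N_1$ and $N_2$ in \cite{G}). The patterns $\xi^{(1)},\dots,\xi^{(M)}$ are independent and uniform on $\{-1,1\}^N$. To a hidden prior with tail $e^{-t^q}$, $q>1$, one associates the exponent $p=q/(q-1)$ and the zero-temperature energy
\begin{equation}\label{eq:H}
H(\sigma):=-\sum_{\mu=1}^M\left|\frac{(\xi^{(\mu)},\sigma)}{N}\right|^p,\qquad \sigma\in\{-1,1\}^N .
\end{equation}
For $p<2$ this differs from the energy of \cite{G} by a positive factor, which affects none of the statements. We fix the load $\alpha>0$, take $M=\lfloor\alpha N^{\max(p,2)/2}\rfloor$ and let $N\to\infty$.

A local minimum is a configuration whose energy no single flip lowers. We write $\dLM^{(\mu)}$ for the set of local minima $\sigma$ with $H(\sigma)<H(\xi^{(\mu)})$. The Hamming distance is denoted by $d$, and $S(r):=-r\log r-(1-r)\log(1-r)$. An event holds with high probability (w.h.p.) if its complement has probability $O(N^{-x})$ for every $x>0$.

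\subsection{Main results}

The first result concerns all configurations near a pattern, whether or not they are local minima.

\begin{theorem}\label{TH1}
Let $q\in(1,2)$. There is $r_0=r_0(q)\in(0,\frac12]$ such that, for every $\alpha>0$, w.h.p.
\begin{equation}\label{eq:heavy}
H(\sigma)>H(\xi^{(\mu)})\quad\text{for all $\mu,\sigma$ with}\quad 1\le d(\sigma,\xi^{(\mu)})\le r_0N .
\end{equation}
Let $q=2$ and $\alpha\le 1/18$. Then w.h.p.
\begin{equation}\label{eq:gauss}
H(\sigma)>H(\xi^{(\mu)})\quad\text{for all $\mu,\sigma$ with}\quad 8\alpha^2N\le d(\sigma,\xi^{(\mu)})\le 3N/8 .
\end{equation}
\end{theorem}

It contains the main theorem of \cite{G}, with the same constants. (We quote statements and numbering from the arXiv version of that paper.)

\begin{corollary}[{\cite[Theorem 1.1]{G}}]\label{COR}
Let $q\in(1,2)$. There is $r_0\in(0,\frac12]$ such that w.h.p., for all $\mu$, every $\sigma\in\dLM^{(\mu)}$ with $d(\sigma,\xi^{(\mu)})\le r_0N$ satisfies $d(\sigma,\xi^{(\mu)})\le(\log N)^{\frac{q-1}{2-q}}$.

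Let $q=2$, $r\in(0,3/8)$ and
\begin{equation}\label{eq:hyp}
\alpha<\min\left(\frac13\sqrt{\frac r{1-r}},\ \frac{\sqrt r}{25S(r)}\right).
\end{equation}
Then w.h.p., for all $\mu$, every $\sigma\in\dLM^{(\mu)}$ with $d(\sigma,\xi^{(\mu)})\le 3N/8$ satisfies $d(\sigma,\xi^{(\mu)})\le rN$.
\end{corollary}

For $q<2$ there is in fact no such $\sigma$ at all: by \eqref{eq:heavy}, each pattern is the unique minimiser of $H$ in its ball.

The argument in \cite{G} falls short of Corollary \ref{COR} in two places. For $q<2$ it ends with twice the stated exponent of $\log N$. For $q=2$ it is a union bound over configurations, which cannot reach the radius $3N/8$ (Remark \ref{RMK}).

The paper \cite{G} also has a negative statement, its Theorem 1.2. It says that for $q\ge2$ there is $f(q)$ such that, for all $r\in(0,\frac12)$, w.h.p.\ no local minimum is closer than $\lfloor rN\rfloor$ to a pattern. The hypothesis is $\alpha\ge f(q)S(r)$ for $q>2$ and $\alpha\ge f(2)S(r)/(1-2r)^2$ for $q=2$. This statement is false for $q=2$, since it contradicts \eqref{eq:gauss} (Remark \ref{RMK2}). It becomes true if the constant may depend on the range of $\alpha$.

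\begin{theorem}\label{TH2}
Let $q\ge2$ and $\Lambda\ge1$. Assume $\alpha\le\Lambda$ and, if $q=2$, also $\alpha\ge1/\Lambda$. There is $f=f(\Lambda)$ such that, if $r\in(0,\frac12)$ and $\alpha\ge fS(r)$, then w.h.p.\ every local minimum is at distance more than $rN$ from every pattern.
\end{theorem}

For $q>2$ we neither prove nor disprove that $f$ can be taken independent of $\Lambda$.

\subsection{Related literature}

Newman \cite{N} introduced the proof of energy barriers by an exponential Markov inequality and a union bound, for the Hopfield model $p=2$ and for higher-order interactions. See also \cite{KP,T}, and \cite{DHLUV} for exact retrieval with integer $p$. Section \ref{sect:heavy} follows Newman's scheme, as does \cite{G}. The simplification lies in the estimate of the exponential moment.

The Gaussian comparison in Section \ref{sect:gauss} is the classical one of Chevet and Gordon \cite{Go}. Stojnic applied Gaussian comparison to Hopfield ground states \cite{S1} and to the energy at fixed distance from a pattern \cite{S2}, working with Gaussian patterns. Binary patterns cannot simply be replaced by Gaussian ones. Ali, Boursier, Chen, Ho, Issa and Mourrat \cite{A} show this for the free energy, and they overcome it by replacing only the patterns that carry a small hidden coordinate. We use the same splitting, but none of their results. The remaining ingredient is a scalar estimate, Lemma \ref{lemma:scalar}, which we derive from an inequality of P\'olya \cite{P}.

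For $q=2$ the absence of local minima near the patterns is due to Loukianova \cite{L}. Her idea of conditioning on the overlaps is used in \cite{G} and in Section \ref{sect:absence}. We replace the correlation inequality of those works by the standard device of swapping entries in pairs.

\subsection{Notations}

We write $\one$ for the all-ones vector and $\|\cdot\|$ for the Euclidean norm. The letters $g,g',G$ denote independent standard Gaussian variables, vectors or matrices. Besides the inequalities of Hoeffding and Bernstein we use the four standard facts (A1)--(A4) stated in Appendix \ref{app}.

Multiplying the $i$-th entry of all patterns and configurations by $\xi^{(1)}_i$ preserves $H$ and $d$, and it leaves the other patterns independent and uniform. A union bound over $\mu$ costs only a polynomial factor. In Sections \ref{sect:heavy} and \ref{sect:gauss} we therefore take $\mu=1$ and $\xi^{(1)}=\one$.

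\section{Retrieval for $p>2$}\label{sect:heavy}

The following estimate holds for all $M$ and $N$, and also for $p=2$.

\begin{lemma}\label{lemma:chernoff}
Let $p\ge2$ and $\gamma:=M/N^{p-1}$. There is $c=c(p)>0$ such that, if $d(\sigma,\one)=k=\rho N$ with $0<\rho\le\frac12$, then
\[
P\big(H(\sigma)\le H(\one)\big)\le\exp\big(-2ck\min(\rho^{-1/2},\gamma^{-1})\big).
\]
\end{lemma}

\begin{proof}
For $\nu\ge2$ set
\[
x_\nu:=\frac1N\sum_{i:\,\sigma_i=-1}\xi_i^{(\nu)},\qquad y_\nu:=\frac1N\sum_{i:\,\sigma_i=1}\xi_i^{(\nu)},\qquad D_\nu:=|y_\nu-x_\nu|^p-|y_\nu+x_\nu|^p .
\]
The $D_\nu$ are i.i.d.\ and symmetric, and
\[
H(\sigma)-H(\one)=1-(1-2\rho)^p-\sum_{\nu\ge2}D_\nu\ \ge\ 2\rho-\sum_{\nu\ge2}D_\nu .
\]
Drop the index $\nu$ and put $X:=Nx/\sqrt k$ and $Y:=\sqrt N\,y$. These variables are independent, and by Hoeffding's inequality both have tails at most $2e^{-t^2/2}$. The mean value theorem for $t\mapsto t^{p/2}$ gives
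\[
|D|\le2p\,|xy|\,(|x|+|y|)^{p-2},\qquad\text{where}\qquad |x|+|y|\le\min\Big(1,\frac{|X|+|Y|}{\sqrt N}\Big).
\]
Take $\theta\in(0,1]$ and $\lambda:=\theta N/(4p\sqrt\rho)$. Then $\lambda|D|\le\varepsilon|XY|/2$ with $\varepsilon:=\theta(|x|+|y|)^{p-2}\le1$. Since $\cosh(\varepsilon z)\le1+\varepsilon^2\cosh z$ for $\varepsilon\in[0,1]$,
\[
Ee^{\lambda D}=E\cosh(\lambda D)\le1+\theta^2N^{2-p}\,E\Big[(|X|+|Y|)^{2p-4}e^{(X^2+Y^2)/4}\Big]\le e^{K\theta^2N^{2-p}}
\]
for some $K=K(p)$. By Markov's inequality,
\[
P\Big(\sum_{\nu\ge2}D_\nu\ge2\rho\Big)\le\exp\Big(-N\theta\Big(\frac{\sqrt\rho}{2p}-K\gamma\theta\Big)\Big).
\]
With $\theta:=\min(1,\sqrt\rho/(4pK\gamma))$ the right side is at most $\exp(-N\theta\sqrt\rho/(4p))$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH1} for $q<2$]
There are $\binom Nk\le e^{k\log(e/\rho)}$ configurations at distance $k=\rho N$ from $\one$. Choose $r_0\le\frac12$ so that $\log(e/\rho)\le c\rho^{-1/2}$ on $(0,r_0]$. Since $p>2$ and $\gamma\le\alpha N^{1-p/2}$, for large $N$ we also have $\log(e/\rho)\le\log(eN)\le c/\gamma$. By Lemma \ref{lemma:chernoff}, \eqref{eq:heavy} fails with probability at most
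\[
M\sum_{1\le k\le r_0N}e^{-c\min(\sqrt{kN},\,k/\gamma)}\le MN\exp\big(-c\min(\sqrt N,\,N^{p/2-1}/\alpha)\big).\qedhere
\]
\end{proof}

\begin{remark}\label{RMK}
For $p=2$ we have $\gamma\le\alpha$, and the same lines give $H(\sigma)>H(\one)$ w.h.p.\ whenever $e^{1-c/\alpha}\le\rho\le r_0$. This is already the case $q=2$ up to the values of the constants.

However, a union bound over $\sigma$ cannot reach $\rho=3/8$, whatever $\alpha>0$. Put $a^2:=\sqrt{\rho(1-\rho)}<\frac12$. Require $-x_\nu\ge a\sqrt{\rho/L}$ and $y_\nu\ge a\sqrt{(1-\rho)/L}$ for $L$ given patterns, and require the other $D_\nu$ to have a nonnegative sum. Then $H(\sigma)\le H(\one)$. For a large fixed $L$, Cram\'er's theorem shows that this has probability at least $e^{-N/2}$ for large $N$, whereas $S(3/8)>0.66$.
\end{remark}

\section{Retrieval for $p=2$}\label{sect:gauss}

Throughout this section $p=2$ and $\alpha\le1/18$. Let $A$ be the matrix with rows $\xi^{(2)},\dots,\xi^{(M)}$, and let $\Sigma_m:=\{\sigma:(\sigma,\one)=mN\}$. Then
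\begin{equation}\label{eq:HA}
-H(\sigma)=m^2+\|A\sigma\|^2/N^2\qquad\text{for }\sigma\in\Sigma_m .
\end{equation}
The distances in \eqref{eq:gauss} correspond to $m\in I:=[\frac14,1-16\alpha^2]$. We bound $\|A\sigma\|$ by a one-dimensional expectation, which we estimate first.

\begin{lemma}\label{lemma:scalar}
There is $\delta=\delta(\alpha)\in(0,\alpha)$ with the following property. Let $m\in I$, let $X$ be symmetric and independent of $g$ with $EX^2=1$, and let $a^2+s^2=1$ with $s>0$. Then for some $t\in\R$
\[
E|aX+sg+t|-tm+s\sqrt\alpha\ \le\ R_m:=\sqrt{1+\alpha-m^2-\delta}\,.
\]
\end{lemma}

\begin{proof}
Put $Y:=aX+sg$ and choose $t>0$ with $P(|Y|<t)=m$. Set
\[
\tau:=\sign(Y+t),\qquad v:=E[X\tau],\qquad w:=E[g\tau].
\]
Then $E\tau=m$, so the left side of the claim equals $av+s(w+\sqrt\alpha)$. By Cauchy--Schwarz it is at most $(v^2+(w+\sqrt\alpha)^2)^{1/2}$. It therefore suffices to show that
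\begin{equation}\label{eq:goal}
\Delta:=1-m^2-v^2-w^2\ \ge\ 2\sqrt\alpha\,w+\delta .
\end{equation}
We distinguish two cases according to the size of $w$, with threshold $w_0:=6\alpha^{3/2}$.

\emph{Case $w\le w_0$.} Almost surely $\tau=1_{\{|Y|<t\}}+\sign(Y)1_{\{|Y|>t\}}$. The first term is even in $(X,g)$, hence orthogonal to $X$ and $g$. The second has second moment $1-m$. Bessel's inequality gives $v^2+w^2\le1-m$. Thus $\Delta\ge m(1-m)\ge15\alpha^2$, where by concavity the last bound need only be checked at the endpoints of $I$. Since $2\sqrt\alpha\,w\le12\alpha^2$, \eqref{eq:goal} holds for any $\delta\le3\alpha^2$.

\emph{Case $w>w_0$.} With $z:=(aX+t)/s$ and $\varphi:=E[\tau\,|\,X]$ we have
\[
|\varphi|=P(|g|\le|z|\;|\,X),\qquad E[g\tau\,|\,X]=\sqrt{2/\pi}\,e^{-z^2/2}.
\]
A centred square has smaller planar Gaussian measure than the centred disc of the same area, because the density decreases radially. This is P\'olya's inequality $\varphi^2\le1-e^{-2z^2/\pi}$. As $\pi>3$, it implies $e^{-z^2/2}\le(1-\varphi^2)^{3/4}$. By the inequalities of Jensen and Bessel,
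\[
w\le\sqrt{2/\pi}\,(1-E\varphi^2)^{3/4}\le\sqrt{2/\pi}\,(1-m^2-v^2)^{3/4}.
\]
Consequently
\[
w\le w_1:=\sqrt{2/\pi}\,(15/16)^{3/4}<0.7602\qquad\text{and}\qquad \frac\Delta w\ge\psi(w):=(\pi/2)^{2/3}w^{1/3}-w .
\]
The function $\psi$ is concave, and
\[
\psi(w_0)=\big((3\pi^2/2)^{1/3}-6\alpha\big)\sqrt\alpha>2\sqrt\alpha,\qquad
\psi(w_1)=\frac{15}{16w_1}-w_1>0.473>\frac2{\sqrt{18}}\ge2\sqrt\alpha .
\]
Hence $\psi\ge2\sqrt\alpha+\eta$ on $[w_0,w_1]$ for some $\eta=\eta(\alpha)>0$, and \eqref{eq:goal} holds for any $\delta\le\eta w_0$.
\end{proof}

\begin{lemma}\label{lemma:norm}
For every $\varepsilon>0$, w.h.p.\ $\|A\sigma\|\le N(R_m+\varepsilon)$ for all $m\in I$ and all $\sigma\in\Sigma_m$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the set of points of $N^{-1}\mathbb Z^{M-1}$ in the open unit ball. It has at most $(2N)^M$ elements, and every unit vector is within $\sqrt M/N\le N^{-1/2}$ of it. Hence
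\begin{equation}\label{eq:net}
(1-N^{-1/2})\|A\sigma\|\le\max_{z\in\mathcal N}\,(z,A\sigma).
\end{equation}
Write each $z\in\mathcal N$ as $h+u$, where the \emph{head} $h$ keeps the coordinates of modulus larger than $N^{-2/5}$ and the \emph{tail} $u$ keeps the others. A head has at most $N^{4/5}$ nonzero coordinates, so there are at most $(2NM)^{N^{4/5}}=e^{o(N)}$ heads.

Fix a head $h$ and $m\in I$ with $\Sigma_m\ne\emptyset$. Put $a:=\|h\|<1$ and $s:=\sqrt{1-a^2}$. Let $U$ be the set of tails that occur with $h$; they all have norm at most $s$. Define
\[
Z:=\max_{u\in U,\,\sigma\in\Sigma_m}\big[(y,\sigma)+(u,A\sigma)\big],\qquad y:=A^{\top}h .
\]
Each entry of $y$ has the law of $aX$, with $X$ as in Lemma \ref{lemma:scalar}. The vector $y$ and the terms $(u,A\sigma)$ depend on disjoint sets of rows of $A$.

Condition on $y$. Then $Z$ is a maximum of $e^{O(N\log N)}$ affine forms in at most $N^2$ signs, with coefficients bounded by $N^{-2/5}$. By Lindeberg's bound (A1), replacing $(u,A\sigma)$ with $(u,G\sigma)$ changes its expectation by $O(N^{14/15}\log N)$, uniformly in $h$, $m$ and $y$. Next,
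\[
E\big[(u,G\sigma)-(u',G\sigma')\big]^2=N\|u-u'\|^2+(u,u')\|\sigma-\sigma'\|^2\le N\|u-u'\|^2+s^2\|\sigma-\sigma'\|^2 .
\]
By the Sudakov--Fernique inequality (A2), replacing $(u,G\sigma)$ with $s(g,\sigma)+\sqrt N(g',u)$ can only increase the expectation. Averaging over $y$, we get
\[
EZ\le E\max_{\sigma\in\Sigma_m}(y+sg,\sigma)+s\sqrt{NM}+o(N).
\]
For $\sigma\in\Sigma_m$ and any $t$ we have $(y+sg,\sigma)\le\sum_i|y_i+sg_i+t|-tmN$. Lemma \ref{lemma:scalar} now gives $EZ\le NR_m+o(N)$.

Finally, $Z$ is a maximum of linear forms in $A$ of norm at most $\sqrt N$. By (A3),
\[
P(Z>EZ+\varepsilon N/2)\le e^{-\varepsilon^2N/32}.
\]
A union bound over the $e^{o(N)}$ pairs $(h,m)$, together with \eqref{eq:net}, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH1} for $q=2$]
By \eqref{eq:HA} and Lemma \ref{lemma:norm} with $\varepsilon=\delta/8$, w.h.p.\ $-H(\sigma)\le1+\alpha-\delta/2$ for all $m\in I$ and $\sigma\in\Sigma_m$. On the other hand, $\|A\one\|^2/N$ is a sum of $M-1$ independent, uniformly sub-exponential variables of mean one. By Bernstein's inequality, w.h.p.\ $-H(\one)>1+\alpha-\delta/2$.
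\end{proof}

\begin{proof}[Proof of Corollary \ref{COR}]
The case $q<2$ is immediate from \eqref{eq:heavy}. For $q=2$ it suffices to check that \eqref{eq:hyp} implies $\alpha\le1/18$ and $8\alpha^2\le r$.

If $r\le1/37$, the first term in \eqref{eq:hyp} is at most $1/18$. If $1/37\le r\le3/8$, put $x:=\sqrt r$. From $-\log(1-r)\ge r$ we get $S(r)/\sqrt r\ge-2x\log x+x-x^3$. The right side is concave in $x$ and exceeds $3/4$ at both endpoints, so the second term in \eqref{eq:hyp} is less than $4/75<1/18$. Finally, the first term in \eqref{eq:hyp} gives $r>9\alpha^2/(1+9\alpha^2)\ge8\alpha^2$.
\end{proof}

\section{Absence of retrieval for $p\in(1,2]$}\label{sect:absence}

Nothing in this section is needed for Theorem \ref{TH1} or Corollary \ref{COR}. We first explain why \cite[Theorem 1.2]{G} has to be modified.

\begin{remark}\label{RMK2}
Let $q=2$ and let $f>0$ be arbitrary. For small $\alpha$, the radius $r:=9\alpha^2$ satisfies $\alpha\ge fS(r)/(1-2r)^2$, because $S(r)=O(\alpha^2\log(1/\alpha))$. By \eqref{eq:gauss}, w.h.p.\ a minimiser of $H$ on the ball of radius $3N/8$ about $\xi^{(1)}$ lies within $8\alpha^2N<\lfloor rN\rfloor$ of the centre. All its neighbours are in the ball, so it is a local minimum. This contradicts \cite[Theorem 1.2]{G}. Asking for strict local minima does not help: when $M(N-1)$ is odd, every flip changes $H$.
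\end{remark}

\begin{proof}[Proof of Theorem \ref{TH2}]
We show that for some $c=c(\Lambda)>0$, all large $N$ and every $\sigma$,
\begin{equation}\label{eq:lm}
P\big(\sigma\text{ is a local minimum}\;\big|\;\xi^{(1)}\big)\le e^{-c\alpha N}.
\end{equation}
A ball of radius $rN$ has at most $e^{NS(r)}$ points, so the theorem follows with $f=2/c$. After a change of signs we may assume that $\sigma=\one$ and that $\xi^{(1)}$ is a fixed arbitrary vector.

\emph{Step 1: local fields.} Put
\[
z_\nu:=(\xi^{(\nu)},\one)/\sqrt N,\qquad u_\nu:=\sign(z_\nu)|z_\nu|^{p-1},\qquad h_i:=\sum_{\nu=1}^Mu_\nu\xi_i^{(\nu)} .
\]
By convexity, $\sum_\nu|z_\nu-2\xi_i^{(\nu)}/\sqrt N|^p\ge\sum_\nu|z_\nu|^p-2ph_i/\sqrt N$. So if $\one$ is a local minimum, then $h_i\ge0$ for all $i$. Note also that $\sum_ih_i=\sqrt N\sum_\nu|z_\nu|^p$.

\emph{Step 2: pairing.} Group the sites in pairs $\{2j-1,2j\}$. Let $\mathcal F$ be generated by all the sums $\xi^{(\nu)}_{2j-1}+\xi^{(\nu)}_{2j}$ and, if $N$ is odd, by the entries $\xi_N^{(\nu)}$. Then $\mathcal F$ determines the $z_\nu$, the sums $h_{2j-1}+h_{2j}$ and the sets $V_j:=\{\nu\ge2:\xi^{(\nu)}_{2j-1}\ne\xi^{(\nu)}_{2j}\}$. Given $\mathcal F$, the differences $h_{2j-1}-h_{2j}$ are independent. Each is a constant plus $2\sum_{\nu\in V_j}\pm u_\nu$, with independent uniform signs.

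Let $\mathcal G\in\mathcal F$ be the event that $\sum_{\nu\ge2}|z_\nu|^p\le2M$ and that every $V_j$ contains at least $M/10$ indices with $|z_\nu|\ge1$. For $\nu\ge2$ we have $E|z_\nu|^p\le1$, $|z_\nu|^p\le1+z_\nu^2$ and
\[
P(\nu\in V_j,\ |z_\nu|\ge1)\to\tfrac12P(|g|\ge1)>0.15 .
\]
By Bernstein's inequality, $P(\mathcal G^c)\le Ne^{-c'M}$ for large $N$, with an absolute constant $c'>0$.

\emph{Step 3: anti-concentration.} Put $L:=4\sqrt\Lambda$. On $\mathcal G$, for large $N$,
\[
\frac1N\sum_ih_i\le\frac{N^{p/2}+2M}{\sqrt N}\le L\sqrt M .
\]
This is where we use $\alpha\ge1/\Lambda$ if $p=2$. If all $h_i\ge0$, then at least $N/5$ pairs have $h_{2j-1}+h_{2j}\le4L\sqrt M$. The set of such pairs is determined by $\mathcal F$, and each of them must satisfy $|h_{2j-1}-h_{2j}|\le4L\sqrt M$.

For a given pair, apply Erd\H os's inequality (A4) to $\lceil M/10\rceil$ terms with $|u_\nu|\ge1$, conditioning on the other signs. By the central limit theorem for the binomial law, the last event has conditional probability at most $P(|g|\le2\sqrt{10}\,L)+o(1)\le1-\eta$, with $\eta=\eta(\Lambda)>0$. The probability in \eqref{eq:lm} is therefore at most $Ne^{-c'M}+(1-\eta)^{N/5}$. Since $\alpha\le\Lambda$, this proves \eqref{eq:lm}.
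\end{proof}

\appendix

\section{Standard inequalities}\label{app}

Below, $\epsilon=(\epsilon_1,\dots,\epsilon_n)$ is a vector of independent uniform signs and $C$ is an absolute constant.

\textbf{(A1)} \emph{Lindeberg's bound} (see \cite{C1}). Let $\ell_1,\dots,\ell_L$ be affine forms on $\R^n$, $L\ge2$, whose linear coefficients have modulus at most $b$. Then
\[
\big|E\max_j\ell_j(\epsilon)-E\max_j\ell_j(g)\big|\le Cb\,(n\log^2L)^{1/3}.
\]
We recall the proof. The function $F:=\beta^{-1}\log\sum_je^{\beta\ell_j}$ is within $\beta^{-1}\log L$ of the maximum. Each $\partial_i^3F$ is $\beta^2$ times the third central moment of a variable bounded by $b$. Replace the signs by Gaussians one at a time. The first two moments agree, so by Taylor's formula $EF$ changes by at most $Cn\beta^2b^3$ in total. Now take $\beta=b^{-1}(n^{-1}\log L)^{1/3}$.

\textbf{(A2)} \emph{Sudakov--Fernique inequality} (\cite{V}; see also \cite{C2}). Let $(X_j)$ and $(Y_j)$ be finite Gaussian vectors with $EX_j=EY_j$ and $\operatorname{Var}(X_j-X_k)\le\operatorname{Var}(Y_j-Y_k)$ for all $j,k$. Then $E\max_jX_j\le E\max_jY_j$.

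\textbf{(A3)} \emph{Convex concentration} (\cite[Theorem 6.10]{BLM}). If $F:\R^n\to\R$ is convex and $K$-Lipschitz for the Euclidean norm, then $P(F(\epsilon)>EF(\epsilon)+t)\le e^{-t^2/(8K^2)}$ for all $t>0$.

\textbf{(A4)} \emph{Erd\H os's inequality} (\cite{E}). Let $u_1,\dots,u_n$ be real numbers of modulus at least $1$, and let $k\ge1$ be an integer. The probability that $\sum_i\epsilon_iu_i$ lies in a given open interval of length $2k$ is at most $2^{-n}$ times the sum of the $k$ largest binomial coefficients $\binom nj$.

\end{document}
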